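# Counting and measuring black-hole ringdown modes

Claude

*Autonomous unpublished manuscript*

## Abstract

Black-hole spectroscopy asks how many modes a ringdown contains and what their frequencies are. Isi and Farr argued that detecting a mode suffices to measure it, and proposed a Rayleigh-like heuristic for resolvability. We derive an exact relation between the two tasks. Let $E$ be the signal-to-noise ratio (SNR) left over by the best template with fewer modes. Among full-size templates that leave over at most $\epsilon<E$, the largest spectral error is exactly $\epsilon/E$, where the error is the sine of a principal angle between the true and fitted mode spaces. This holds at any SNR, for any number of arbitrarily close modes with free amplitudes, in a long segment of stationary colored Gaussian noise. It follows that the Fisher matrix determines $E$ exactly, and that one generalized eigenvalue brackets $E$ for all amplitudes and phases, within a factor $\sqrt2$ for two circularly polarized modes. In contrast, the Isi–Farr criterion and its recent covariant refinement differ from $E$ by unbounded factors in both directions. We also obtain closed-form thresholds for detecting an overtone and for distinguishing it from a degenerate pair.

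## I. Introduction

The remnant of a black-hole merger radiates quasinormal modes whose frequencies and damping times depend only on its mass and spin. Observing several modes therefore tests the Kerr hypothesis [1–3], and loud signals such as GW250114 have made this practical [4]. The modes are short and overlap strongly, however, so it is not obvious when they can be counted or measured.

Isi and Farr [5] set out the time-domain likelihood for this problem and criticized forecasts that demand a separation in frequency alone [6]. They argued from examples that a detected mode can be characterized. For weakly correlated errors, they proposed that two modes are resolved when

$$
r^2\equiv\frac{(f_0-f_1)^2}{\sigma_{f_0}^2+\sigma_{f_1}^2}+\frac{(\tau_0-\tau_1)^2}{\sigma_{\tau_0}^2+\sigma_{\tau_1}^2}\gtrsim1 .\tag{1}
$$

Królak and Tinto [7] refined this into a statistic $r_{\rm KT}$, the length of $(f_0-f_1,\tau_0-\tau_1)$ in the metric given by the inverse of its Fisher covariance. Other recent studies treat nearly degenerate pairs through local expansions or numerical fits [8–10]. Redondo-Yuste, Yi and Berti [11] count detectable modes analytically, but with the frequencies held fixed. To our knowledge, no exact relation between detection and measurement has been given for unknown frequencies.

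Our main goal is to derive that relation, Eq. (13). It turns the claim of [5] into an equality and supplies its converse.

Our second goal is a forecasting criterion with a guaranteed accuracy. Fisher matrices are normally trusted only at high SNR [12]. We show that the ringdown Fisher matrix nevertheless determines the global distance to templates with fewer modes, and that one eigenvalue brackets this distance.

Our third goal is to apply these results to a pair of modes. There we separate detecting a second mode from showing that two complex frequencies differ.

The mathematics has precedents outside gravitational-wave astronomy. Our main tool is a classical theorem of Takagi and of Adamyan, Arov and Krein [13,14]. Equation (13) is an analog of the $\sin\theta$ theorem for matrices [15] and of the principle that a condition number is an inverse distance to degeneracy [16]. Hanzon, Maciejowski and Chou [17] compute the cost of removing one of $n$ exponentials through eigenproblems of size $2^n$; our bracket uses one of size $n$. Baratchart, Chevillard and Qian [18] bound rational approximation errors from below using Hankel singular vectors. Super-resolution theory gives worst-case scalings for clustered frequencies [19,20], whereas our relation is exact for each signal.

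We define the model in Sec. II and reduce the likelihood to a finite-dimensional problem in Sec. III. Section IV contains the general results, and Sec. V treats two modes. We summarize in Sec. VI and defer technical derivations to the appendices. All results are analytic.

## II. Ringdown model

### A. Generic template

We keep only samples at times $t_0+l\Delta t$ with $l\ge0$. A complex exponential with angular frequency $\omega=2\pi f$ and damping rate $\gamma=1/\tau$ is then the sequence $e_z=(1,z,z^2,\dots)$, with *pole* $z=e^{-(\gamma+i\omega)\Delta t}$.

A *spectrum* $Z$ is a list of $|Z|$ poles in the open unit disk, with repetitions allowed. Let $U$ advance a sequence by one sample, $(Ux)_l=x_{l+1}$. The templates with spectrum $Z$ form the $|Z|$-dimensional space

$$
V_Z=\ker\prod_{z\in Z}(U-z).\tag{2}
$$

For distinct poles, $V_Z$ is spanned by the $e_z$. Repeated poles add polynomial prefactors, as at an exceptional point.

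We treat two cases together.

- In the *real case*, the data are detector strains and all spectra must be closed under complex conjugation. A signal with $D$ damped sinusoids has $2D$ poles. Real poles, such as those of purely damped terms, are also allowed.
- In the *complex case*, the data are $h_+-ih_\times$, with independent and identically distributed noise in the two polarizations. Each pole is one circularly polarized mode.

There may be $K$ independent data streams, which share a spectrum but have separate amplitudes. For one detector, or two with independent antenna patterns, this is exactly the amplitude freedom of the elliptical template of [5]. Larger coherent networks and calibrated amplitude models use a subset of these templates.

### B. Comparing spectra

Errors on individual frequencies become ambiguous when modes overlap, so we compare the spaces that the modes span. Such comparisons are familiar in system identification [21].

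Let $\langle x,y\rangle=\sum_l\bar x_ly_l$, and let $P_Y$ be the orthogonal projector onto $V_Y$. Write $\sigma_1\ge\sigma_2\ge\dots$ for singular values. For a true spectrum $Z$ with $n$ poles and a trial spectrum $Y$ of any size, the principal angles are defined by

$$
\sin\theta_k(Y)=\sigma_k\big[(1-P_Y)|_{V_Z}\big],\qquad 1\le k\le n.\tag{3}
$$

Thus $\cos\theta_1$ is the worst fitting factor that $Y$ achieves on any superposition of the true modes. When $|Y|=n$, we have $\sin\theta_1=\|P_Z-P_Y\|$, which is a metric. For single poles, Eq. (8) below shows that this metric is

$$
b(z,y)=\frac{|z-y|}{|1-\bar yz|},\qquad
b^2\xrightarrow[\Delta t\to0]{}\frac{(\omega-\omega')^2+(\gamma-\gamma')^2}{(\omega-\omega')^2+(\gamma+\gamma')^2}.\tag{4}
$$

## III. Inference framework

### A. Time-domain likelihood

Each stream contributes the log-likelihood [5]

$$
\ln\mathcal L=-\tfrac12(d-s)^\dagger C^{-1}(d-s)+\text{const},\tag{5}
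$$

where $C$ is the noncirculant Toeplitz covariance of the retained samples. We assume that the power spectral density (PSD), $S(\vartheta)=\sum_{l\in\mathbb Z}C_{0|l|}e^{il\vartheta}$, is known and lies between two positive constants. We work in the limit of a long segment. Appendix C treats finite segments.

A *filter* is a bounded analytic function $\varphi$ on the unit disk, with real Taylor coefficients in the real case. The operator $\varphi(U)$ uses only present and later samples. It has norm at most $\sup|\varphi|$ and satisfies $\varphi(U)e_z=\varphi(z)e_z$. Products of filters correspond to products of operators.

By Szegő's factorization theorem [22], $S(\vartheta)=|\psi(e^{i\vartheta})|^2$, where $\psi=\sum_m\psi_mz^m$ and $1/\psi$ are both filters with real coefficients. Comparing Fourier coefficients gives $C_{ll'}=\sum_m\psi_{m-l}\psi_{m-l'}$, that is, $C=\psi(U)\psi(U)^\dagger$. Hence $W=\psi(U)^{-1}$ whitens the truncated data.

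Since $W$ is invertible and commutes with $U$, it maps every $V_Y$ onto itself. Colored noise therefore only replaces the amplitude $a$ of a simple pole $z$ by $a/\psi(z)$. In particular, the angles in Eq. (3) equal the noise-weighted angles for every PSD.

From now on, all signals are whitened and norms are summed in quadrature over streams. The signal $s=(s_1,\dots,s_K)$, with $s_I\in V_Z$, has SNR $\rho=\|s\|$. A fit with spectrum $Y$ and optimized amplitudes leaves the *residual SNR*

$$
\epsilon(Y)=\|(1-P_Y)s\|.
$$

For noise-free data, this fit has log-likelihood $-\epsilon(Y)^2/2$ relative to the truth.

### B. Removing modes

Define the all-pass filter

$$
B_Y(z)=\prod_{y\in Y}\frac{z-y}{1-\bar yz},\tag{6}
$$

a discrete version of the quasinormal-mode filter of Ma *et al.* [23]. From $UU^\dagger=1$ we get $(U-y)(U-y)^\dagger=(1-\bar yU)(1-\bar yU)^\dagger$, and so $B_Y(U)B_Y(U)^\dagger=1$. The kernel of $B_Y(U)$ is $V_Y$. Therefore

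$$
B_Y(U)^\dagger B_Y(U)=1-P_Y.\tag{7}
$$

Let $A$ be the restriction of $U$ to $V_Z$. Equation (7) expresses both the residual and the spectral error through the same $n\times n$ operator:

$$
\epsilon(Y)=\|B_Y(A)s\|,\qquad \sin\theta_k(Y)=\sigma_k[B_Y(A)].\tag{8}
$$

The first identity is standard in rational approximation [18].

We need one more fact, a form of the theorem in [13,14]. *Let $\varphi$ be a filter and let $\sigma>0$ be a singular value of $\varphi(A)$. Suppose that $n_<$ singular values are smaller than $\sigma$ and $n_>$ are larger. Then there are spectra $Y,Y'$ and a constant $c$ with $|c|=1$ such that*

$$
B_{Y'}(A)\,\varphi(A)=c\,\sigma B_Y(A),\qquad |Y|=n_<,\quad |Y'|=n_>.\tag{9}
$$

We derive this in Appendix A, including the pole counts and the closure under conjugation.

## IV. Analyzing damped sinusoids

### A. Detecting modes

We quantify the evidence for more than $m$ poles by the *detection SNR*

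$$
E_m=\min_{|Y|\le m}\epsilon(Y).\tag{10}
$$

The minimum exists because $B_Y(A)$ extends continuously to poles on the unit circle, where each such pole contributes only a constant phase. We assume that $s$ needs all $n$ poles, so that $E_{n-1}>0$.

For $D$ modes, the detection SNR of the last one is $E_{D-1}$ in the complex case and $E_{2D-2}$ in the real case. The competing template may move all of its frequencies to absorb the missing mode, which makes Eq. (10) a nonconvex problem.

*For every $1\le k\le n$,*

$$
E_{n-k}=\min_\varphi\frac{\|\varphi(A)s\|}{\sigma_k[\varphi(A)]},\tag{11}
$$

*where the minimum runs over all filters with nonzero denominator.*

To show this, take any such $\varphi$ and apply Eq. (9) with $\sigma=\sigma_k[\varphi(A)]$. Then $|Y|=n_<\le n-k$. Since $\|B_{Y'}(A)\|\le1$,

$$
\sigma E_{n-k}\le\sigma\|B_Y(A)s\|=\|B_{Y'}(A)\varphi(A)s\|\le\|\varphi(A)s\|.
$$

Conversely, let $Y_*$ attain $E_{n-k}$. The space $V_Z$ has a subspace of dimension at least $k$ orthogonal to $V_{Y_*}$, so $\sigma_k[B_{Y_*}(A)]=1$. The filter $\varphi=B_{Y_*}$ thus gives equality.

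### B. Characterizing modes

We can now state our main result. *For every $1\le k\le n$ and every trial spectrum $Y$, of any size,*

$$
\sin\theta_k(Y)\le\frac{\epsilon(Y)}{E_{n-k}}.\tag{12}
$$

*Moreover, for every $0\le\epsilon<E_{n-k}$,*

$$
\boxed{\;\max_{|Y|=n,\ \epsilon(Y)\le\epsilon}\ \sin\theta_k(Y)=\frac{\epsilon}{E_{n-k}}\;}\tag{13}
$$

Equation (12) follows by putting $\varphi=B_Y$ in Eq. (11) and using Eq. (8).

To obtain Eq. (13), we construct a spectrum that saturates the bound. Let $t=\epsilon/E_{n-k}<1$, and let $Y_*$ attain $E_{n-k}$. Append a pole at the origin to $Z$, and let $A^+$ be the restriction of $U$ to the resulting $(n+1)$-dimensional space. Consider the filters

$$
\varphi_v=tB_{Y_*}+vB_Z,\qquad v\ge0.
$$

The norm $\|\varphi_v(A^+)\|$ is continuous in $v$ and is at most $t$ for $v=0$. It grows without bound because $B_Z(A^+)\ne0$. We can therefore choose $v$ so that it equals one.

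Apply Eq. (9) to $A^+$ with $\sigma=1$. This is the largest singular value, so $Y'$ is empty and $\varphi_v(A^+)=cB_Y(A^+)$ with $|Y|\le n$. Restricting to $V_Z$, which $B_Z(U)$ annihilates, gives

$$
cB_Y(A)=tB_{Y_*}(A).\tag{14}
$$

By Eq. (8), $\epsilon(Y)=tE_{n-k}=\epsilon$ and $\sin\theta_1=\dots=\sin\theta_k=t$. Finally, $|Y|=n$, since fewer poles would force $\sin\theta_1=1$. This establishes Eq. (13).

The left side of Eq. (13) is the extent of the whole noise-free likelihood region $\Delta\ln\mathcal L\ge-\epsilon^2/2$, including curved degeneracies and secondary maxima. The right side involves only the failure of smaller templates. A large detection SNR is therefore both necessary and sufficient for a precise spectrum, in the sense of Eq. (3). No condition on mode separation enters.

The bound also constrains individual frequencies. The eigenvalues $B_Y(z_j)$ of $B_Y(A)$ cannot exceed its norm, so every true pole obeys

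$$
\prod_{y\in Y}b(z_j,y)\le\frac{\epsilon(Y)}{E_{n-1}}.\tag{15}
$$

Restricting the amplitudes can only increase the residual. Equation (12) thus remains valid for coherent networks and calibrated models, although it need not be saturated there.

This gives a guarantee for tests of the no-hair theorem. If every Kerr spectrum in a template family has $\sin\theta_k\ge\delta$ relative to the true spectrum, then every template in that family leaves a residual SNR of at least $\delta E_{n-k}$.

### C. Noisy data

The same quantities control inference from noisy data $d=s+h+w$. Here $w$ is whitened noise, and $h$ is any unmodeled content, such as tails or higher overtones, with $\|h\|\le\beta$.

Suppose that the true and fitted damping times are at most $\tau_{\max}$. Let $\zeta$ be the supremum of $\mathrm{Re}\langle u,w\rangle$ over unit-norm templates $u$ with at most $2n$ such poles. Its distribution depends on neither the signal nor the PSD. In Appendix C we show that its upper $\alpha$ quantile satisfies

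$$
\zeta_\alpha\le c_0\sqrt{n\,[K+\ln(nL)]}+\sqrt{2\ln(1/\alpha)},\tag{16}
$$

where $L=(1-e^{-\Delta t/\tau_{\max}})^{-1}$ and $c_0$ is a universal constant.

Set $\Lambda=\zeta_\alpha+\beta$, and let $\mathcal L_m$ be the maximum likelihood with at most $m$ poles. *With probability at least $1-\alpha$, the following hold for all $k$ and all $m<n$:*

1. *The best $n$-pole fit has $\sin\theta_k\le2\Lambda/E_{n-k}$.*
2. *If $E_m>(1+\sqrt2)\Lambda$, then $2\ln(\mathcal L_n/\mathcal L_m)>\Lambda^2$.*
3. *If $s$ instead has at most $m$ poles, then $2\ln(\mathcal L_n/\mathcal L_m)\le\Lambda^2$.*

Indeed, when $\zeta\le\zeta_\alpha$, any template $s'=s+u$ with at most $n$ poles satisfies

$$
2\ln\frac{\mathcal L(s')}{\mathcal L(s)}=2\,\mathrm{Re}\langle u,w+h\rangle-\|u\|^2\le2\Lambda\|u\|-\|u\|^2.\tag{17}
$$

The best fit makes the left side nonnegative, so $\epsilon(Y)\le\|u\|\le2\Lambda$, and Eq. (12) gives the first statement. For the second, every $m$-pole template has $\|u\|\ge E_m$, which puts the right side below $-\Lambda^2$, while $\mathcal L_n\ge\mathcal L(s)$. For the third, the right side never exceeds $\Lambda^2$, while $\mathcal L_m\ge\mathcal L(s)$.

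No method that is agnostic about the spectrum can avoid this dependence on $E_m$, even when $h=0$. Let $\Phi$ be the standard normal distribution function. Consider a test with false-alarm probability at most $\alpha$ for all $m$-pole signals. Applying the Neyman–Pearson lemma to $s$ and its nearest $m$-pole template bounds the detection probability by $\Phi[E_m-\Phi^{-1}(1-\alpha)]$.

Likewise, for $\epsilon<E_{n-1}$, Eq. (14) provides a signal $P_Ys$ at distance $\epsilon$ from $s$ whose spectrum has $\sin\theta_1=\epsilon/E_{n-1}$. The two error probabilities of any test between these signals sum to at least $2\Phi(-\epsilon/2)$. By the triangle inequality, any $n$-pole estimator must then err by $\sin\theta_1\ge\epsilon/(2E_{n-1})$ with probability at least $\Phi(-\epsilon/2)$ for one of them.

### D. Forecasts from the Fisher matrix

Now let the poles be distinct, and write $s_I=\sum_ja_{Ij}e_{z_j}$. Define $G_{jk}=\langle e_{z_j},e_{z_k}\rangle=(1-\bar z_jz_k)^{-1}$ and $B_j'=B_Z'(z_j)$.

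Displace the poles by $\delta_j$, respecting conjugation in the real case. Then $B_Y(z_j)=-B_j'\delta_j+O(\delta^2)$. Let $F_\delta$ be the operator on $V_Z$ with $F_\delta e_{z_j}=B_j'\delta_je_{z_j}$. To leading order, $\epsilon(Y)^2$ equals

$$
\|F_\delta s\|^2=\delta^\dagger\Gamma\delta,\qquad
\Gamma_{jk}=\bar B_j'B_k'\,G_{jk}\sum_I\bar a_{Ij}a_{Ik}.\tag{18}
$$

Thus $\Gamma$ is the Fisher matrix of the poles, with the amplitudes marginalized.

The operator $\varphi(A)$ is fixed by the values $\varphi(z_j)$, and $B_j'\neq0$. By polynomial interpolation, the operators $\varphi(A)$ are therefore exactly the $F_\delta$. Equation (11) becomes

$$
E_{n-k}=\min_\delta\frac{\sqrt{\delta^\dagger\Gamma\delta}}{\sigma_k(F_\delta)}.\tag{19}
$$

The denominator does not involve the amplitudes or the PSD. Given the spectrum, the curvature of the likelihood at the truth thus fixes every global distance $E_m$, with no approximation.

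A simpler criterion follows on replacing $\sigma_k$ by the Frobenius norm. Using the inverse of $G$ from Appendix B,

$$
\sum_k\sigma_k(F_\delta)^2=\sum_{jk}\overline{B_j'\delta_j}\,B_k'\delta_k\,G_{jk}(G^{-1})_{kj}=\delta^\dagger g\,\delta,\qquad g_{jk}=G_{jk}^2.\tag{20}
$$

We define

$$
R^2=\min_\delta\frac{\delta^\dagger\Gamma\delta}{\delta^\dagger g\,\delta},\tag{21}
$$

so that $R^{-2}$ is the largest eigenvalue of $g\Gamma^{-1}$. In the real case, both matrices become real when $\delta$ is written in real coordinates, so the conjugation constraint does not change this eigenvalue.

As $\Delta t\to0$, with $\lambda_j=\gamma_j+i\omega_j$,

$$
\delta^\dagger g\,\delta\to\sum_{jk}\frac{\overline{\delta\lambda_j}\,\delta\lambda_k}{(\bar\lambda_j+\lambda_k)^2}.
$$

Hence $R$ compares the correlated frequency errors with the *linewidths* of the modes, where Eq. (1) compares them with the separation.

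Inserting $k\sigma_k^2\le\delta^\dagger g\delta\le n\sigma_1^2$ into Eq. (19) gives

$$
E_{n-k}\ge\sqrt k\,R,\qquad R\le E_{n-1}\le\sqrt n\,R.\tag{22}
$$

This settles the complex case. *For $D$ oscillating modes in real data, the corresponding result is*

$$
\sqrt2\,R\le E_{2D-2}\le\sqrt{2D-1+\kappa^{-2}}\;R,\qquad\kappa=\min_{-1\le x\le1}|B_Z(x)|.\tag{23}
$$

The lower bound is Eq. (22) with $k=2$. For the upper bound it suffices to show that $\sigma_2(F_\delta)\ge\kappa\sigma_1(F_\delta)$, because then $\delta^\dagger g\delta\le(\kappa^{-2}+2D-1)\sigma_2^2$.

By Eq. (9), $F_\delta=c\sigma_1B_Y(A)$ with $|Y|\le2D-1$. If $|Y|\le2D-2$, then $\sigma_2=\sigma_1$. Otherwise $|Y|$ is odd, so $Y$ contains a real pole $x$. Write $B_Y=B_xB_{Y''}$, where $|Y''|=2D-2$ and hence $\sigma_2[B_{Y''}(A)]=1$. By Eq. (7), all singular values of $B_x(A)$ except the smallest equal one. The smallest is therefore $|\det B_x(A)|=|B_Z(x)|\ge\kappa$. It follows that $\sigma_2[B_Y(A)]\ge\kappa$, as required.

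The constant $\kappa$ is controlled by the quality factors $Q_j=\pi f_j\tau_j$. Set $v=(1-z)/(1+z)$ and $u=(1-x)/(1+x)$. A conjugate pair contributes $|v-u|^2/|v+u|^2$ to $|B_Z(x)|$, and this is smallest at $u=|v|$. Taking the product over modes,

$$
\kappa\ge\prod_{j}\frac{1-o_j}{1+o_j},\qquad o_j=\frac{1-|z_j|^2}{|1-z_j^2|}\xrightarrow[\Delta t\to0]{}\frac1{\sqrt{1+4Q_j^2}}.\tag{24}
$$

The factors in Eqs. (22) and (23) are thus uniform in the amplitudes, phases, mode separations and PSD. For a given signal, the upper bounds can be tightened by evaluating Eq. (19) at the eigenvector that attains Eq. (21).

## V. Analyzing two-mode ringdowns

### A. Rayleigh criteria

Neither $r$ nor $r_{\rm KT}$, evaluated with Fisher errors, admits a bracket like Eq. (23). *For two damped sinusoids in one detector, $r/E_2$ and $r_{\rm KT}/E_2$ take both arbitrarily small and arbitrarily large values, with the quality factors bounded away from zero.*

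For one real stream, Eq. (18) and Appendix B give the covariance

$$
\mathrm E[\delta_j\bar\delta_k]=(\Gamma^{-1})_{jk}=\frac{1}{a_jB_j'^2\;\overline{a_kB_k'^2}\;(1-z_j\bar z_k)}\tag{25}
$$

(see [24] for earlier Cramér–Rao bounds on modal parameters). Taking $z_k=\bar z_j$ shows that $|\mathrm E\,\delta_j^2|=o_j\,\mathrm E|\delta_j|^2$. The error ellipse of a nonreal pole thus has a bounded axis ratio.

First fix a nonreal $z_0$, let $b=b(z_0,z_1)\to0$, and take $|a_1/a_0|=b$. All the $|B_j'|$ are of order $b$. The error on $z_1$ is of order $1/(|a_1|b^2)$ in every direction and dominates the error on $z_0$. Both Rayleigh statistics are therefore $O(|a_1|b^3)$. On the other hand, $R^{-2}\le\mathrm{tr}(g\Gamma^{-1})=O(|a_1|^{-2}b^{-4})$, so $E_2$ is at least of order $|a_1|b^2$. Both ratios tend to zero.

Next fix distinct frequencies below the Nyquist frequency, take equal amplitudes $a$ and equal damping times $\tau$, and let $T=\tau/\Delta t\to\infty$. Now $|B_j'|$ is of order $T$, and the errors on the poles are $O(T^{-3/2}/|a|)$. Both statistics are at least of order $|a|T^{3/2}$. However, $E_2$ cannot exceed the SNR of one mode, which is $O(|a|T^{1/2})$. Both ratios diverge.

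These ratios do not depend on the overall amplitude, so the discrepancy persists for loud signals. No fixed threshold on either statistic is necessary or sufficient for detection.

### B. Detection versus separation

For two circularly polarized modes in one complex stream, we can be explicit. Write $s=s^{(0)}+s^{(1)}$, with individual SNRs $\rho_0$ and $\rho_1$, and let $b=b(z_0,z_1)$. The overlap $p=\langle s^{(0)},s^{(1)}\rangle$ satisfies $|p|^2=(1-b^2)\rho_0^2\rho_1^2$.

Let $\varphi_j=\varphi(z_j)$. In a suitable orthonormal basis starting with $e_{z_0}/\|e_{z_0}\|$,

$$
\varphi(A)=\begin{pmatrix}\varphi_0&(\varphi_1-\varphi_0)\sqrt{1-b^2}/b\\0&\varphi_1\end{pmatrix}.\tag{26}
$$

In the variables $(\varphi_0,\varphi_1)$, the numerator and denominator of Eq. (21) have matrices

$$
\begin{pmatrix}\rho_0^2&p\\\bar p&\rho_1^2\end{pmatrix},\qquad
\frac1{b^2}\begin{pmatrix}1&b^2-1\\b^2-1&1\end{pmatrix}.
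$$

We take the determinant of this pencil and use $\rho^2=\rho_0^2+\rho_1^2+2\,\mathrm{Re}\,p$. *The detection SNR then obeys $R\le E_1\le\sqrt2R$, where $R^2$ is the smaller root of*

$$
(2-b^2)R^4-\big[(1-b^2)\rho^2+b^2(\rho_0^2+\rho_1^2)\big]R^2+b^4\rho_0^2\rho_1^2=0.\tag{27}
$$

At fixed $\rho_0$, $\rho_1$ and $b$, this root increases as $\rho$ decreases. Destructive interference thus raises the guaranteed detection SNR even though it lowers the total SNR.

Showing that the two complex frequencies *differ* is a separate task. It requires excluding a double pole, and is governed by $E_{\rm sep}=\inf_y\epsilon(\{y,y\})$. *For all amplitudes and phases,*

$$
\tfrac14\,b^3\min(\rho_0,\rho_1)\le E_{\rm sep}\le b^3\min(\rho_0,\rho_1).\tag{28}
$$

For the lower bound, the filtered signal is $\sum_jB_y(z_j)^2s^{(j)}$. Projecting out the other mode gives $\epsilon\ge b\,\rho_j\,b(z_j,y)^2$ for each $j$. By the triangle inequality, $b(z_j,y)\ge b/2$ for at least one $j$.

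For the upper bound, label the modes so that $\rho_1\le\rho_0$. Choose $\varphi_1=1$ and $\varphi_0^2=-p/\rho_0^2$, taking the root with $\mathrm{Re}\,\varphi_0\le0$. Then $\varphi(A)^2s$ is the part of $s^{(1)}$ orthogonal to $s^{(0)}$, and has norm $b\rho_1$. Since $|\varphi_1-\varphi_0|\ge1$, the second column of Eq. (26) gives $\sigma_1\ge1/b$. Since $\varphi_0\ne\varphi_1$, Eq. (9) gives $\varphi(A)=c\sigma_1B_y(A)$ for a single pole $y$. Therefore $\epsilon(\{y,y\})=b\rho_1/\sigma_1^2\le b^3\rho_1$.

This identifies what Eq. (1) measures for close modes. As $\Delta t\to0$, inverting Eq. (18) gives $\sigma_{\omega_j}=\sigma_{\gamma_j}=2\gamma_j/(\rho_jb^2)$. For small $b$, it follows that $r\simeq b^3(\rho_0^{-2}+\rho_1^{-2})^{-1/2}$, which is within a constant factor of $E_{\rm sep}$.

Detection is easier than separation, since Eq. (27) implies $R\ge b^2\rho_0\rho_1/(\rho_0+\rho_1)$. The powers $b^2$ and $b^3$ agree with the worst-case exponents known in super-resolution [19,20].

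### C. The first overtone

As an illustration, we evaluate these formulas for the GW150914-like tones in Table I of [5]. They have frequencies of 250 and 245 Hz, damping times of 4.0 and 1.4 ms, an amplitude ratio $A_1/A_0=4/3$, and phases of 5.34 and 1.79 rad. We idealize them as circularly polarized modes in white noise, with $\Delta t\to0$.

These values give $b^2=0.233$, $\rho_1/\rho_0=0.789$ and $\rho/\rho_0=0.610$. Equation (27) yields $R=0.403\rho$, with eigenvector $|\varphi_0/\varphi_1|^2=0.489$ and $\mathrm{Re}(\varphi_0/\varphi_1)=0.575$. Inserting this eigenvector in Eq. (11), we find

$$
0.40\,\rho\le E_1\le0.42\,\rho.
$$

If the same tones interfered fully constructively, the result would be $E_1\simeq0.065\rho$. Reaching $E_1=5$ thus requires $\rho\simeq12$ with the tabulated phases and $\rho\simeq77$ with constructive ones. This quantifies the sensitivity to phasing noted in [5].

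At $\rho=14$, the tabulated phases give $E_1\ge5.6$, while Eq. (28) gives $E_{\rm sep}\le2.1$. Such a signal is fitted poorly by any single mode, but is fitted well by a degenerate pair.

For real data with the same tones, Eq. (24) gives $\kappa\ge0.296$. Equation (23) then fixes the detection SNR within a factor of 2.7 for every amplitude, phase and PSD.

## VI. Conclusion

We have shown that the same numbers govern the counting of ringdown modes and the measurement of their spectrum. Our results are as follows:

1. The largest spectral error at residual SNR $\epsilon$ equals $\epsilon$ divided by the detection SNR, for any number of modes and any separation [Eq. (13)].
2. In noisy data, maximum likelihood achieves this scaling up to a factor independent of the amplitudes and separations, and no agnostic estimator can improve on the scaling of the largest angle (Sec. IV C).
3. The Fisher matrix determines the detection SNR exactly [Eq. (19)], and the eigenvalue $R$ brackets it [Eqs. (22) and (23)]. The Rayleigh statistics of [5,7] do not.
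4. For two circularly polarized modes, detection and separation have different thresholds, which we give in closed form within factors of $\sqrt2$ and $4$ [Eqs. (27) and (28)].

The equalities assume a known stationary Gaussian noise model, a long segment and free amplitudes in each stream. They concern the likelihood, so an informative prior, such as frequencies fixed by the inspiral, can make detection easier. They also do not establish that a detected damped sinusoid is a physical quasinormal mode, which requires control of the unmodeled content. Finding the sharp version of Eq. (13) for constrained amplitudes remains open.

## Appendix A: Factorization of filters

Here we derive Eq. (9), following the singular-vector method of [14].

**Function space.** Map a sequence $u$ to the function $\hat u(z)=\langle u,e_z\rangle=\sum_l\bar u_lz^l$. This is an antilinear isometry onto the Hardy space $H^2$, whose inner product is the average of $\bar\xi\eta$ over the unit circle. It turns $\varphi(U)^\dagger$ into multiplication by $\varphi$, and maps $V_Z$ onto

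$$
\mathcal K=(B_ZH^2)^\perp=\{p/q:\deg p<n\},\qquad q(z)=\prod_j(1-\bar z_jz).
$$

Let $T_\varphi$ denote multiplication by $\varphi$ followed by projection onto $\mathcal K$. Then $T=T_\varphi$ represents $\varphi(A)^\dagger$ and has the same singular values as $\varphi(A)$. Operators of this form commute, because $B_ZH^2$ is invariant under multiplication.

Define $J(p/q)=p^*/q$, where $p^*(z)=z^{n-1}\overline{p(1/\bar z)}$. On the circle, $J\eta=B_Z\overline{z\eta}$. Thus $J$ is an antilinear involution of $\mathcal K$ that preserves the modulus on the circle. The product $\langle J\xi,T\eta\rangle$ is the average of $z\varphi\xi\eta/B_Z$, which is symmetric in $\xi$ and $\eta$. Hence $T^\dagger=JTJ$.

**Choice of singular vector.** The space $\mathcal E=\ker(T^\dagger T-\sigma^2)$ has dimension $\mu=n-n_<-n_>$. Choose a nonzero $\eta\in\mathcal E$ that vanishes at $z=1$ to the highest possible order. This order is at least $\mu-1$.

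The choice is unique up to scale, since two independent choices would have a combination vanishing to higher order. In the real case, $\mathcal E$ is invariant under conjugating Taylor coefficients, so uniqueness lets us take $\eta$ with real coefficients.

Set $\xi=T\eta/\sigma$, so that $T^\dagger\xi=\sigma\eta$. For every $m\ge0$,

$$
\langle\xi,z^m\xi\rangle=\sigma^{-1}\langle\xi,T_{z^m}T\eta\rangle=\sigma^{-1}\langle T^\dagger\xi,T_{z^m}\eta\rangle=\langle\eta,z^m\eta\rangle.
$$

The real functions $|\xi|^2$ and $|\eta|^2$ thus have the same Fourier coefficients, and $|\xi|=|\eta|$ on the circle.

Since $(JT)^2=T^\dagger T$, the function $J\xi=JT\eta/\sigma$ lies in $\mathcal E$. It has the same modulus as $\eta$ on the circle, and so vanishes to the same order at $z=1$. By uniqueness, $\xi$ is a multiple of $J\eta$.

**The two spectra.** Let $Y$ and $Y'$ list the zeros of $\xi$ and $\eta$, respectively, in the open disk. In the real case, both lists are closed under conjugation.

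Write $\eta=p/q$, and regard $p$ as having $n-1$ zeros, including any at infinity. Its zeros inside the circle form $Y'$. Its zeros outside are the reflections of $Y$, because $\xi\propto p^*/q$. At least $\mu-1$ zeros lie on the circle. Therefore

$$
|Y|+|Y'|\le n-\mu=n_<+n_>.\tag{A1}
$$

The ratio of $\xi/B_Y$ to $\eta/B_{Y'}$ is rational, has unit modulus on the circle, and has no zeros or poles inside. It is therefore a constant $c$ with $|c|=1$.

By the definition of $\xi$, the function $\varphi\eta-\sigma\xi$ belongs to $B_ZH^2$. Dividing by $\eta/B_{Y'}$, which has no zeros in the disk, shows that $\varphi B_{Y'}-c\sigma B_Y$ vanishes on $Z$, counting multiplicity. This is the operator identity in Eq. (9).

**Counting poles.** Let $F=\varphi(A)$. If $u\in V_Z$ and $Fu\perp V_{Y'}$, then Eq. (7) gives

$$
\|Fu\|=\|B_{Y'}(A)Fu\|=\sigma\|B_Y(A)u\|\le\sigma\|u\|.
$$

Such vectors form a subspace of codimension at most $|Y'|$, so $n_>\le|Y'|$. If instead $u\perp V_Y$, then $\|Fu\|\ge\|B_{Y'}(A)Fu\|=\sigma\|u\|$, so $n_<\le|Y|$. By Eq. (A1), both inequalities are equalities.

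## Appendix B: Inverse Gram matrix

For distinct poles, let $u_j\in V_Z$ be the dual basis, defined by $\langle u_j,e_{z_k}\rangle=\delta_{jk}$. Then $(G^{-1})_{kj}=\langle u_k,u_j\rangle$. In the notation of Appendix A,

$$
\hat u_j(z)=\frac{B_Z(z)}{B_j'\,(z-z_j)},
$$

since this function lies in $\mathcal K$ and takes the required values on $Z$.

On the circle, $|B_Z|=1$ and $(z-z_j)^{-1}=\sum_{m\ge0}z_j^mz^{-m-1}$. We obtain the classical Cauchy inversion formula

$$
(G^{-1})_{kj}=\langle\hat u_j,\hat u_k\rangle=\frac{G_{jk}}{\bar B_j'B_k'},
$$

which we used in Eqs. (20) and (25).

## Appendix C: Noise threshold and finite segments

**Noise threshold.** We use two standard results for a Gaussian process $\mathrm{Re}\langle u,w\rangle$ indexed by unit vectors [25]. Dudley's inequality bounds its expected supremum by a universal multiple of $\int_0^2\sqrt{\ln\mathcal N(x)}\,dx$, where $\mathcal N(x)$ is the covering number of the index set at radius $x$. Gaussian concentration states that the supremum exceeds its mean by $\sqrt{2\ln(1/\alpha)}$ with probability at most $\alpha$.

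The allowed poles satisfy $|y|\le1-1/L$. On the unit circle, the derivatives of $B_y$ with respect to $y$ and $\bar y$ each have modulus at most $L$. For two spectra with $2n$ poles, Eq. (7) then gives

$$
\|P_Y-P_{Y'}\|\le8nL\max_j|y_j-y_j'|.
$$

We cover the poles at resolution $x/(16nL)$. For each resulting spectrum, we cover the unit ball of templates, whose real dimension is at most $4nK$, at resolution $x/2$. This gives

$$
\mathcal N(x)\le(c_1nL/x)^{4n}(c_1/x)^{4nK}
$$

for a universal constant $c_1$. The two results above now yield Eq. (16).

**Finite segments.** For an unwhitened template $x$, the squared SNR in the first $N$ samples is

$$
x^\dagger C_N^{-1}x=\sup_v\big(2\,\mathrm{Re}\langle v,x\rangle-\langle v,Cv\rangle\big),
$$

where $v$ is supported on those samples. This increases with $N$ to the long-segment value.

The unit-SNR templates with at most $2n$ poles and $\tau\le\tau_{\max}$ form a compact set, by the continuity of $P_Y$ shown above. Dini's theorem makes the convergence uniform on this set. For true and trial spectra with at most $n$ such poles, the finite-segment residual therefore obeys

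$$
(1-\nu_N)\,\epsilon(Y)\le\epsilon_N(Y)\le\epsilon(Y),
$$

where $\nu_N\to0$ independently of the amplitudes and mode separations.

Equation (12) thus holds on a finite segment with $\epsilon_N/(1-\nu_N)$ in place of $\epsilon$. The spectra constructed in Eq. (14) still leave a residual of at most $\epsilon$, so the lower bounds on the error are unchanged. The length needed for a small $\nu_N$ depends on the PSD, and narrow spectral lines can make it large [26].
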